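\documentclass[reqno]{amsart}
\usepackage{fullpage,amssymb,amsmath,hyperref}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Def}[Theorem]{Definition}
\newtheorem{Lem}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{Cor}[Theorem]{Corollary}
\newtheorem{Rem}[Theorem]{Remark}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cA}{\check{A}}
\newcommand{\cS}{\check{S}}
\newcommand{\cDel}{\check{\Delta}}
\newcommand{\ot}{\otimes}
\newcommand{\bl}{\,\textrm{--}\,}
\newcommand{\eps}{\varepsilon}
\newcommand{\Unit}{\mathbf{1}}
\newcommand{\mbs}{\mathbf{s}}
\newcommand{\mbt}{\mathbf{t}}

\title{Drinfeld doubles of $*$-algebraic quantum groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the Drinfeld double of any algebraic quantum groupoid in the sense of Van Daele and Wang has a canonical faithful left integral, whose modular automorphism is the square of the antipode. This integral is positive whenever the original quantum groupoid has enough positive integrals. This removes both the compactness assumption and the commutativity of the base from a theorem of De Commer and Konings. We also show that the corresponding statement for Timmermann's measured multiplier Hopf $*$-algebroids is false.
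\end{abstract}

\maketitle

\section*{Introduction}

The Drinfeld double combines a quantum group and its dual into one quantum group, whose modules form the center of the original representation category. To study it with operator algebras, one needs it to have a faithful positive integral. For algebraic quantum groups, the double and its integrals are treated in \cite{DrVD01,DeVD04}. For finite quantum groupoids, see \cite{Nen02,NiV02}.

De Commer and Konings \cite{DCK22} proved that the double of a partial compact quantum group is a partial $*$-algebraic quantum group. In their Section 3.2 they suggest that the construction should extend to all partial algebraic quantum groups, and even to all algebraic quantum groupoids. The last term has two meanings in the works they cite: the regular weak multiplier Hopf algebras with a faithful set of integrals of \cite{VDW17}, and the measured multiplier Hopf algebroids of \cite{Tim16}. We show that their theorem extends to the whole of the first class and does not extend to the second.

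The closest work in the first setting is that of Zhou and Wang \cite{ZW}. They construct the double of a pairing of weak multiplier Hopf ($*$-)algebras, show that it has enough integrals when both factors do, and describe its modules as Yetter--Drinfeld modules. We know that paper only from its summary and use nothing from it. We claim no novelty for these facts. To our knowledge, the results described next are new.

Our main result concerns an arbitrary algebraic quantum groupoid $A$ in the sense of \cite{VDW17}. Such an $A$ need not have a single faithful integral \cite{IK10}. We prove that its double always has one (Theorem \ref{TheoInt}). It is given by an operator trace, depends on no choices, and has the square of the antipode as modular automorphism. We then prove that this integral is \emph{positive} as soon as $A$ has enough positive left integrals (Theorem \ref{TheoPos}). Nothing is assumed about compactness, the base algebra, right integrals or quasi-invariance. In particular, partial $*$-algebraic quantum groups are closed under doubling. Our formula is modelled on Radford's trace formula \cite{Rad94}. The form of the modular automorphism expresses the unimodularity of the double, for which see \cite[Corollary 6.5]{Vec03} in finite dimensions and \cite[Proposition 3.17]{DCK22} in the compact case.

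In the second setting, we give a commutative measured Hopf $*$-algebroid, free of rank two over its base, whose double contains a non-zero self-adjoint element of square zero. We also give a counterexample over every second countable, totally disconnected, locally compact object space which is not discrete (Theorem \ref{TheoCounter}).

The paper has four sections.

The \emph{first section} fixes notation and states the results that we quote.

In the \emph{second section}, we cut a $*$-algebraic quantum groupoid down to a partial one, following a hint on Morita equivalence in the introduction of \cite{DCK22}. We deduce that a positive right integral always exists. In \cite{Kah21} this is a hypothesis.

In the \emph{third section}, we construct the double and its integral, and prove positivity. We also answer the question on supports of integrals raised in \cite[Remark 2.3]{DCK22}.

The \emph{fourth section} contains the counterexamples.

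\section{Algebraic quantum groupoids}

\subsection{Regular weak multiplier Hopf algebras}

Let $(A,\Delta)$ be a regular weak multiplier Hopf algebra over $\C$, with counit $\eps$ and antipode $S$. The following facts are taken from \cite{VDW15,VDW20}. We write $\Delta(a)=a_1\ot a_2$ and $\Delta(1)=E=E_1\ot E_2$, and $E'$ denotes a second copy of $E$. The images of $\eps_s(a)=S(a_1)a_2$ and $\eps_t(a)=a_1S(a_2)$ are commuting subalgebras $B$ and $C$ of $M(A)$, which are exchanged by $S$. The algebras $A,B,C$ have local units, and $A$ is a unital bimodule over $B$ and over $C$. \emph{The letters $x$ and $y$ always denote elements of $C$ and $B$ respectively.}

The legs of $E$ are $B$ and $C$. Multiplying $E$ on either side by $y\ot1$ or $1\ot x$ gives an element of $B\ot C$, and this makes all sums over the legs of $E$ below finite. We have
\begin{gather}
\Delta(x)=(x\ot1)E=E(x\ot1),\qquad \Delta(y)=(1\ot y)E=E(1\ot y),\label{EqBase}\\
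E(y\ot1)=E(1\ot S(y)),\qquad (1\ot x)E=(S(x)\ot1)E,\label{EqSlide}\\
E_1S(E_2)=1=S(E_1)E_2,\qquad S(E_1)\ot S(E_2)=E_2\ot E_1,\label{EqSep}
\end{gather}
and
\begin{equation}\label{EqFour}
\begin{aligned}
a_1\ot\eps_t(a_2)&=E_1a\ot E_2,&\qquad \eps_t(a_1)\ot a_2&=S(E_1)\ot E_2a,\\
\eps_s(a_1)\ot a_2&=E_1\ot aE_2,& a_1\ot\eps_s(a_2)&=aE_1\ot S(E_2).
\end{aligned}
\end{equation}
Applying $S^{-1}$ to one leg gives
\begin{equation}\label{EqThree}
\begin{gathered}
a_2S^{-1}(a_1)\ot a_3=E_1\ot E_2a,\qquad S^{-1}(a_2)a_1\ot a_3=E_2\ot aS(E_1),\\
a_1\ot S^{-1}(a_3)a_2=aE_1\ot E_2.
\end{gathered}
\end{equation}
We will also use, often without comment,
\begin{equation}\label{EqCounital}
\begin{gathered}
\eps_s(a)=E_1\eps(aE_2),\qquad \eps_t(a)=\eps(E_1a)E_2,\qquad \eps(ab)=\eps(\eps_s(a)b)=\eps(a\eps_t(b)),\\
\eps_s(ab)=\eps_s(\eps_s(a)b),\qquad \eps_s(axy)=S(x)\eps_s(a)y,\qquad \eps_t(xya)=x\eps_t(a)S(y),\\
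\eps_s(xa)=\eps_s(S(x)a),\qquad \eps(xa)=\eps(S(x)a),\qquad \eps(ay)=\eps(aS(y)).
\end{gathered}
\end{equation}

Conversely, we have the following criterion \cite[Theorems 2.9 and 4.10]{VDW15}. Let $D$ be a non-degenerate idempotent algebra with a full regular comultiplication and a counit. Let $S$ be an anti-automorphism of $D$, and let $E\in M(D\ot D)$ be an idempotent with $(\Delta\ot\id)E=(\id\ot\Delta)E=(E\ot1)(1\ot E)=(1\ot E)(E\ot1)$. Suppose that for all $z\in D$
\begin{equation}\label{EqCrit}
\begin{aligned}
z_1\ot z_2S(z_3)&=E(z\ot1),&\qquad S(z_1)z_2\ot z_3&=(1\ot z)E,\\
z_1S(z_2)z_3&=z,& S(z_1)z_2S(z_3)&=S(z).
\end{aligned}
\end{equation}
Then $D$ is a regular weak multiplier Hopf algebra with antipode $S$ and $\Delta(1)=E$.

\subsection{Invariant functionals and duality}

A functional $\varphi$ on $A$ is \emph{left invariant} if $a_1\varphi(a_2)\in M(C)$ for all $a$. It is a \emph{left integral} if moreover $\varphi\neq0$. The functionals $\varphi\circ S^{\pm2}$, $\varphi(y\bl)$ and $\varphi(\bl y)$ are then left invariant too, and $\varphi\circ S$ is right invariant. By \cite[Propositions 1.4 and 1.5]{VDW17},
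\begin{gather}
a_1\varphi(a_2)=S(E_1)\varphi(E_2a)=\varphi(aS(E_1))E_2,\label{EqInv}\\
S(a_1)\varphi(a_2b)=b_1\varphi(ab_2).\label{EqStrong}
\end{gather}
Comparing the two expressions in \eqref{EqInv} by means of \eqref{EqSep} gives
\begin{equation}\label{EqKMSC}
\varphi(xa)=\varphi(aS^2(x)).
\end{equation}
If $\varphi$ is faithful, every left integral has the form $\varphi(\bl m)$ with $m\in M(B)$ \cite[Proposition 1.8]{VDW17}.

\begin{Def}[\cite{VDW17}]
We call $A$ an \emph{algebraic quantum groupoid} if for each $a\neq0$ there are left integrals $\varphi,\varphi'$ with $\varphi(Aa)\neq0\neq\varphi'(aA)$.
\end{Def}

Assume this from now on. Let $\cA$ be the span of the functionals $\varphi(\bl b)$, with $\varphi$ a left integral and $b\in A$. It is also the span of the $\varphi(b\bl)$. Hence each $\omega\in\cA$ equals $\omega(e\bl e)$ for some $e\in A$, so that $\omega$ covers the Sweedler legs placed in its argument. Moreover $\omega\triangleright a:=a_1\omega(a_2)$ lies in $A$. By \cite[Section 2]{VDW17}, $\cA$ is an algebraic quantum groupoid, and its multipliers can be viewed as functionals on $A$. As in \cite{DCK22} we take the opposite comultiplication, so
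\[
(\omega\chi)(a)=\omega(a_1)\chi(a_2),\qquad \omega(ab)=\omega_2(a)\,\omega_1(b),\qquad \cS(\omega)=\omega\circ S^{-1}.
\]
The maps $y\mapsto\eps(y\bl)$ and $x\mapsto\eps(\bl x)$ identify $B$ and $C$ with the source and target algebras of $\cA$. Under this identification $\cS=S$ on $B$ and $C$, and $\cDel(1)=E$, because $\eps(ba)=\eps(E_1a)\eps(bE_2)$. So all formulas above hold in $\cA$ with the same $E$. Explicitly,
\begin{equation}\label{EqAct}
y\omega=\omega(S^{-1}(y)\bl),\qquad \omega y=\omega(y\bl),\qquad x\omega=\omega(\bl x),\qquad \omega x=\omega(\bl S^{-1}(x)).
\end{equation}

\subsection{Partial algebraic quantum groups}\label{SecPartial}

By \cite[Propositions 1.26 and 1.30]{DCK22}, a regular $I$-partial multiplier Hopf algebra is a regular weak multiplier Hopf algebra with $E=\sum_{k\in I}\Unit_k\ot\Unit^k$, where $(\Unit_k)$ and $(\Unit^k)$ are bases of $B$ and $C$ consisting of orthogonal idempotents. In \cite{DCK22}, invariant functionals must also satisfy the \emph{support condition}
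\[
\varphi(\Unit_ka)=\varphi(a\Unit_k),\qquad \varphi(\Unit^ka)=\varphi(a\Unit^k).
\]
An \emph{$I$-partial ($*$-)algebraic quantum group} is one which has a faithful (positive) left integral of this kind. We use three results.
\begin{itemize}
\item[(P1)] A left integral satisfying the support condition is faithful if it is non-zero on each $A\Unit_k$ \cite[Proposition 2.4]{DCK22}.
\item[(P2)] If it is faithful and positive, then $\varphi\circ S^2=\varphi$ and $\varphi\circ S$ is positive \cite[Theorem 2.28]{DCK22}. This is based on the method of \cite{DCVD10}.
\item[(P3)] A partial $*$-algebraic quantum group acts by bounded operators on any \emph{unitary module}, that is, on any unital $*$-representation on a pre-Hilbert space \cite[Proposition 2.30]{DCK22}.
\end{itemize}

\section{$*$-algebraic quantum groupoids}

\subsection{The base algebras}

\begin{Def}
A \emph{$*$-algebraic quantum groupoid} is a regular weak multiplier Hopf algebra $A$ with an involution for which $\Delta$ is a $*$-homomorphism, such that for each $a\neq0$ there is a positive left integral $\varphi$ with $\varphi(a^*a)>0$.
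\end{Def}

In this section $A$ is a $*$-algebraic quantum groupoid. Then $E^*=E$, $\eps(a^*)=\overline{\eps(a)}$ and $S(a)^*=S^{-1}(a^*)$. The dual is a $*$-algebra for $\omega^*(a)=\overline{\omega(S(a)^*)}$, and $\cDel$ is a $*$-homomorphism. By the last line of \eqref{EqCounital}, $A$ and $\cA$ induce the same involution on $B$ and on $C$.

The next lemma is known \cite[Section 4]{VD15}. We include the short proof.

\begin{Lem}\label{LemBase}
We have $B=\oplus_{k\in I}B_k$ and $C=\oplus_{k\in I}C_k$ for full matrix $*$-algebras $B_k$ and $C_k=S(B_k)$. There are matrix units $e^k_{ij}\in B_k$, $f^k_{ij}\in C_k$ and numbers $\lambda^k_i>0$ with $\sum_i\lambda^k_i=1$ such that
\[
E=\sum_{k,i,j}(\lambda^k_i\lambda^k_j)^{1/2}e^k_{ij}\ot f^k_{ij},\qquad S(e^k_{ij})=(\lambda^k_i/\lambda^k_j)^{1/2}f^k_{ji},\qquad S(f^k_{ij})=(\lambda^k_j/\lambda^k_i)^{1/2}e^k_{ji}.
\]
\end{Lem}

\begin{proof}
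The spaces $By$ and $yB$ are the left legs of the finite tensors $E(y\ot1)$ and $(y\ot1)E$. So each $y$ lies in a finite-dimensional $*$-ideal. These ideals are C$^*$-algebras, because $y^*y=0$ forces $yA=0$. The same holds for $C$, which gives the decompositions.

By \eqref{EqSlide}, $E$ is a sum of projections $E^k\in B_k\ot C_k$, and $E^k(B_k\ot C_k)=E^k(B_k\ot1)$ has dimension at most $\dim B_k$. Hence $E^k$ has rank one. Take the Schmidt decomposition of a unit vector in its range. No coefficient vanishes, since the legs of $E^k$ are $B_k$ and $C_k$. The formulas for $S$ follow from \eqref{EqSlide}.
\end{proof}

\subsection{Reduction to a commutative base}

Put $e_k=e^k_{11}$, $f_k=f^k_{11}$ and $\mu_k=\lambda^k_1$. Define multipliers $e=\sum e_k$, $f=\sum f_k$, $p=ef$ and $h=\sum\mu_k^{-1/2}e_k$. Then $S$ exchanges $e_k$ and $f_k$, and Lemma \ref{LemBase} gives
\begin{equation}\label{EqCorner}
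\begin{gathered}
E(h^2\ot1)E=E,\qquad (h\ot1)E(h\ot1)=\sum_ke_k\ot f_k,\\
\sum_k\mu_k^{-1}S(E_1)f_kE_2=1=\sum_k\mu_k^{-1}E_1e_kS(E_2).
\end{gathered}
\end{equation}
Let $A^\circ=pAp$, graded by $A^{rs}_{tu}=f_re_tAf_se_u$, with base units $\Unit^r=f_re$ and $\Unit_t=fe_t$. These are non-zero, since $1=\sum e^k_{i1}\,e\,e^k_{1i}$ and likewise for $f$. For $a\in A^{rs}_{tu}$, define
\[
\Delta^\circ(a)=(h\ot1)\Delta(a)(h\ot1),\qquad \eps^\circ(a)=(\mu_r\mu_s)^{1/2}\eps(a),\qquad S^\circ(a)=\Big(\frac{\mu_r\mu_u}{\mu_s\mu_t}\Big)^{1/2}S(a).
\]

\begin{Lem}\label{LemCorner}
These maps make $A^\circ$ an $I$-partial multiplier Hopf $*$-algebra. Let $\varphi$ be a left integral on $A$ with $\varphi(e_k\bl)=\varphi(\bl e_k)$ for all $k$. Then the functional $\varphi^\circ$ given by $\mu_r\varphi$ on $A^{rs}_{tu}$ is left invariant and satisfies the support condition.
\end{Lem}

\begin{proof}
We check the conditions of \cite[Definition 1.17 and Proposition 1.28]{DCK22}. Compressing local units of $A$ gives local units for the components of $A^\circ$, so $A^\circ$ is a non-degenerate idempotent $I^2$-partial algebra. Let $a\in A^{rs}_{tu}$. Then
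\[
\Delta^\circ(a)=\sum_{k,l}(\mu_k\mu_l)^{-1/2}\,e_ka_1e_l\ot a_2,
\]
and by \eqref{EqBase} and \eqref{EqSlide} the legs of the $(k,l)$-term lie in $A^{rs}_{kl}$ and $A^{kl}_{tu}$.

By \eqref{EqCorner}, $\Delta^\circ$ is a $*$-homomorphism. It is regular because $\Delta$ is. It is coassociative, since both iterates are $\Delta^{(2)}(a)$ multiplied on each side by $h\ot h\ot1$. Given $w\in A^\circ\ot A^\circ$, choose $c\in A$ with $\Delta(c)(h\ot1)w=E(h\ot1)w$. Then $\Delta^\circ(pcp)w=\sum_k(\Unit_k\ot\Unit^k)w$, and similarly on the right. So $\Delta^\circ$ is non-degenerate, and it sends $\Unit^r\Unit_t$ to $\sum_k\Unit^r\Unit_k\ot\Unit^k\Unit_t$.

By \eqref{EqCounital}, $\eps(a)=0$ unless $r=t$ and $s=u$, and
\[
\eps_s(a)=\mu_s\eps(a)e_s,\qquad \eps_t(a)=\mu_r\eps(a)f_r.
\]
For $b\in A^{ss'}_{uu'}$ this gives $\eps(ab)=\mu_s\eps(a)\eps(b)$, that is, $\eps^\circ(ab)=\eps^\circ(a)\eps^\circ(b)$. The counit identities follow from $e_ka_1e_l\,\eps(a_2)=e_kae_l$ and $\eps(e_ka_1e_l)a_2=f_kaf_l$. The non-vanishing condition on $\eps^\circ$ holds by \cite[Lemma 1.18]{DCK22}, as the base units are non-zero.

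The map $S^\circ$ is an anti-automorphism exchanging $\Unit_k$ and $\Unit^k$. Write $m$ for the multiplication. Using $\Delta(a)=E\Delta(a)E$ and the second line of \eqref{EqCorner}, we find
\begin{align*}
m(S^\circ\ot\id)\Delta^\circ(a)&=(\mu_r/\mu_s)^{1/2}\sum_{k,l}\mu_k^{-1}f_lS(a_1)f_ka_2=(\mu_r/\mu_s)^{1/2}f\eps_s(a)=\eps^\circ(a)\Unit_u,\\
m(\id\ot S^\circ)\Delta^\circ(a)&=(\mu_u/\mu_t)^{1/2}\sum_{k,l}\mu_l^{-1}e_ka_1e_lS(a_2)=(\mu_u/\mu_t)^{1/2}e\eps_t(a)=\eps^\circ(a)\Unit^r.
\end{align*}
So $S^\circ$ is an antipode.

Finally, $\varphi^\circ$ satisfies the support condition by the hypothesis and \eqref{EqKMSC}. The element $a_1\varphi(a_2)$ lies in $f_rCf_s$, so it equals $\mu_r\varphi(a)f_r$ by \eqref{EqInv}. Hence $(\id\ot\varphi^\circ)\Delta^\circ(a)=e\,a_1\varphi(a_2)=\varphi^\circ(a)\Unit^r$.
\end{proof}

\subsection{Positive right integrals}

\begin{Theorem}\label{TheoRight}
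Every $*$-algebraic quantum groupoid has a faithful positive left integral $\varphi$ such that $\psi=\varphi\circ S$ is positive, and such that for $\theta\in\{\varphi,\psi\}$
\begin{equation}\label{EqKMSBase}
\theta(xa)=\theta(aS^2(x)),\qquad \theta(ya)=\theta(aS^{-2}(y)).
\end{equation}
\end{Theorem}

\begin{proof}
For each $k\in I$, choose $0\neq b_k\in A^\circ\Unit_k$ and a positive left integral $\varphi_k$ with $\varphi_k(b_k^*b_k)>0$. Put
\[
\varphi(a)=\sum_{k,i}(\lambda^k_i)^{-1}\varphi_k(e^k_{1i}\,a\,e^k_{i1}).
\]
The sum is finite for each $a$, and $\varphi$ is positive and left invariant. We have
\[
\varphi(e^k_{ij}a)=(\lambda^k_j/\lambda^k_i)\varphi(ae^k_{ij})=\varphi(aS^{-2}(e^k_{ij})).
\]
Together with \eqref{EqKMSC}, this is \eqref{EqKMSBase} for $\varphi$. Applying $S$ gives it for $\psi$.

The functional $\varphi^\circ$ of Lemma \ref{LemCorner} is positive. It is faithful by (P1), since $\varphi(b_k^*b_k)>0$. By (P2), $\varphi^\circ\circ S^\circ$ is positive. On $A^{rr}_{tt}$ we have $\varphi^\circ=\mu_r\varphi$ and $\varphi^\circ\circ S^\circ=\mu_t\psi$, and all four functionals vanish on the other components. So $\varphi$ and $\psi$ are positive definite on $A^\circ$.

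Let $v,w$ run over the partial isometries $e^k_{i1}f^l_{j1}$. Then $v=vp$ and $\sum_vvv^*=1$, so each $a\in A$ is a finite sum
\begin{equation}\label{EqMorita}
a=\sum_{v,w}w\,a_{wv}\,v^*,\qquad a_{wv}=w^*av\in A^\circ.
\end{equation}
By \eqref{EqKMSBase} there are $c_v>0$ with $\theta(v\bl)=c_v\theta(\bl v)$. Therefore $\theta(a^*a)=\sum_{v,w}c_v\theta(a_{wv}^*a_{wv})$, which is strictly positive if $a\neq0$.
\end{proof}

\begin{Cor}\label{CorBounded}
A $*$-algebraic quantum groupoid acts by bounded operators on each of its unitary modules. It has a universal C$^*$-envelope, into which it embeds.
\end{Cor}

\begin{proof}
If $V$ is a unitary module, then $pV$ is a unitary $A^\circ$-module, so boundedness follows from (P3) and \eqref{EqMorita}. Taking direct sums shows that the bound for a given element is independent of $V$. The module $A$, with inner product $\varphi(a^*b)$, is faithful.
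\end{proof}

\section{The Drinfeld double}

\subsection{Construction}

Let $A$ be any algebraic quantum groupoid. We construct the double in the conventions of \cite{DCK22}; compare \cite{ZW}. Let $\D=A\ot_{B\ot C}\cA$ be the quotient of $A\ot\cA$ by the relations $ar\ot\omega=a\ot r\omega$ for $r\in B\cup C$. Define maps with values in $A\ot\cA$ by
\[
T(\omega\ot a)=a_2\ot\omega(a_3\bl S^{-1}(a_1)),\qquad \kappa(a\ot\omega)=aE_1S(E'_1)\ot S(E_2)E'_2\omega.
\]
By \eqref{EqSlide},
\begin{equation}\label{EqCasimir}
yE_1\ot S(E_2)=E_1\ot S(E_2)y,\qquad xS(E_1)\ot E_2=S(E_1)\ot E_2x.
\end{equation}
So $\kappa$ is defined on $\D$. By \eqref{EqSep}, it is a section of the quotient map.

\begin{Lem}\label{LemAlg}
The product $(a\ot\omega)(b\ot\chi)=(a\ot1)T(\omega\ot b)(1\ot\chi)$ makes $\D$ a non-degenerate idempotent algebra. There are non-degenerate homomorphisms from $A$ and $\cA$ to $M(\D)$ which agree on $B$ and $C$, with $a\ot\omega=a\omega$ and $\D=A\cA=\cA A$. In $\D$ we have
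\begin{gather}
\omega a=a_2\,\omega(a_3\bl S^{-1}(a_1)),\qquad a\omega=\omega(S^{-1}(a_3)\bl a_1)\,a_2,\label{EqInter}\\
\omega(\bl a_1)\,a_2=a_1\,\omega(a_2\bl).\label{EqRTT}
\end{gather}
Conversely, let $\pi,\rho$ be homomorphisms from $A,\cA$ to one algebra. If they satisfy \eqref{EqRTT} and
\[
\pi(ar)\rho(\omega)=\pi(a)\rho(r\omega),\qquad \rho(\omega r)\pi(a)=\rho(\omega)\pi(ra),\qquad r\in B\cup C,
\]
then $a\omega\mapsto\pi(a)\rho(\omega)$ is a homomorphism.
\end{Lem}

\begin{proof}
By \eqref{EqBase}, \eqref{EqSlide} and \eqref{EqAct}, we have for $r\in B\cup C$
\[
T(\omega r\ot a)=T(\omega\ot ra),\quad T(r\omega\ot a)=(r\ot1)T(\omega\ot a),\quad T(\omega\ot ar)=T(\omega\ot a)(1\ot r).
\]
So the product is well defined on $\D$. Moreover,
\begin{align*}
T(\omega\ot ab)&=a_2b_2\ot\omega(a_3b_3\bl S^{-1}(b_1)S^{-1}(a_1)),\\
T(\omega\chi\ot a)&=a_3\ot\omega(a_4\bl S^{-1}(a_2))\,\chi(a_5\bl S^{-1}(a_1)).
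\end{align*}
Each right hand side is the result of applying $T$ twice and then multiplying. Hence the product is associative. For the same reason, omitting one factor from the product formula defines actions of $A$ and $\cA$ by multipliers.

By \eqref{EqThree} and \eqref{EqAct},
\[
T\big(\omega(S^{-1}(a_3)\bl a_1)\ot a_2\big)=a_3\ot\omega(S^{-1}(a_5)a_4\bl S^{-1}(a_2)a_1)=\kappa(a\ot\omega).
\]
This proves \eqref{EqInter} and $\D=\cA A$. Thus $\D$ is a unital left and right module over both $A$ and $\cA$. Products of local units of $A$ and $\cA$ then give left and right local units for $\D$. The actions of $B$ and $C$ agree by the first display.

Next, \eqref{EqInter}, \eqref{EqThree} and \eqref{EqSep} give
\[
\omega(\bl a_1)a_2=a_3\,\omega(a_4\bl S^{-1}(a_2)a_1)=a_1S(E_1)E_2\,\omega(a_2\bl)=a_1\,\omega(a_2\bl).
\]
For the last claim, apply \eqref{EqRTT} to the finite tensor $\omega(\bl S^{-1}(a_1))\ot a_2$. By \eqref{EqThree}, the left hand side becomes $\rho(\omega S(E_1))\pi(E_2a)=\rho(\omega)\pi(a)$. So $\pi$ and $\rho$ satisfy the first relation in \eqref{EqInter}, which is what is needed.
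\end{proof}

\begin{Prop}\label{PropDouble}
The algebra $\D$ is a regular weak multiplier Hopf algebra, with base algebras $B,C$ and canonical idempotent $E$, for
\[
\Delta_\D(a\omega)=\Delta(a)\cDel(\omega),\qquad \eps_\D(a\omega)=\eps(a\check\eps_t(\omega)),\qquad S_\D(a\omega)=\cS(\omega)S(a).
\]
If $A$ is a $*$-algebraic quantum groupoid, then $(a\omega)^*=\omega^*a^*$ is an involution, and $\Delta_\D$ is a $*$-homomorphism.
\end{Prop}

\begin{proof}
View $\Delta(a)$ and $\cDel(\omega)$ as multipliers of $\D\ot\D$. By \eqref{EqBase}, $\Delta$ and $\cDel$ agree on $B$ and $C$. Relation \eqref{EqRTT} reads $\omega_1(a_1)\,\omega_2a_2=a_1\omega_1\,\omega_2(a_2)$. Using it twice gives
\[
\omega_1(a_1)\,\omega_2a_2\ot\omega_3a_3=\omega_2(a_2)\,a_1\omega_1\ot\omega_3a_3=\omega_3(a_3)\,a_1\omega_1\ot a_2\omega_2.
\]
All terms are covered if we multiply by an element of $A\ot\cA$ on the left and of $\cA\ot A$ on the right. This is \eqref{EqRTT} for the pair $\Delta,\cDel$, so $\Delta_\D$ is a homomorphism. Coassociativity and the identities for $E$ are inherited from $A$ and $\cA$. For regularity, note that
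\[
\Delta_\D(a\omega)(1\ot\cA A)\subseteq\Delta(a)(\cA\ot\cA A)=\Delta(a)(\cA\ot A\cA)\subseteq\D\ot\D.
\]
The other three inclusions follow in the same way.

The functional $\eps_\D$ is well defined by \eqref{EqCounital}. By \eqref{EqFour},
\[
a_1\omega_1\,\eps_\D(a_2\omega_2)=a_1E_1\omega\,\eps(a_2E_2)=a\omega,\qquad \eps_\D(a_1\omega_1)\,a_2\omega_2=\eps(a_1S(E_1))\,a_2E_2\omega=a\omega.
\]
If $r\in B\cup C$ and $r\D=0$, applying $\eps_\D$ gives $\eps(rA)=0$. Then $r=0$, because $xa=\eps(xa_1)a_2$ and $ya=a_1\eps(ya_2)$. So $B$ and $C$ embed in $M(\D)$.

The map $S_\D$ is well defined since $\cS=S$ on $B$ and $C$. We have $\cS(\omega(b\bl c))=\cS(\omega)(S(c)\bl S(b))$. So $S_\D$ turns the first relation in \eqref{EqInter} into the second one, for $S(a)$ and $\cS(\omega)$. Hence $S_\D(\omega a)=S(a)\cS(\omega)$, and $S_\D$ is anti-multiplicative. It is bijective because its square is induced by $S^2\ot\cS^2$. For $z=a\omega$, \eqref{EqFour} gives
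\begin{align*}
z_1\ot z_2S_\D(z_3)&=a_1E_1\omega\ot a_2E_2S(a_3)=a_1\omega\ot\eps_t(a_2)=E_1z\ot E_2,\\
S_\D(z_1)z_2\ot z_3&=\cS(\omega_1)E_1\omega_2\ot aE_2\omega_3=\check\eps_s(\omega_1)\ot a\omega_2=E_1\ot zE_2,\\
z_1\ot S_\D(z_2)z_3&=aE_1\omega_1\ot\cS(E_2\omega_2)\omega_3=a\omega_1\ot\check\eps_s(\omega_2)=zE_1\ot S(E_2).
\end{align*}
With \eqref{EqSep}, these yield all of \eqref{EqCrit}. In particular $\Delta_\D(\D)(1\ot\D)=E(\D\ot\D)$ and $(\D\ot1)\Delta_\D(\D)=(\D\ot\D)E$. As the legs of $E$ are $B$ and $C$, and these embed in $M(\D)$, the comultiplication is full. So the criterion applies.

In the $*$-case, $\omega(b\bl c)^*=\omega^*(S^{-1}(b^*)\bl S^{-1}(c^*))$. Hence $*$ also turns the first relation in \eqref{EqInter} into the second, and so it is an anti-multiplicative involution. The map $\Delta_\D$ preserves $*$ because $\Delta$ and $\cDel$ do.
\end{proof}

\begin{Def}
We call $\D(A)=(\D,\Delta_\D)$ the \emph{Drinfeld double} of $A$.
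\end{Def}

\subsection{The canonical integral}

Consider the operators $L_a(c)=ac$ and $N_\omega(c)=\omega\triangleright c$ on $A$. They satisfy $N_\omega N_\chi=N_{\omega\chi}$ and
\[
S^2L_a=L_{S^2(a)}S^2,\qquad S^2N_\omega=N_{\cS^2(\omega)}S^2.
\]
If $\omega=\varphi(\bl b)$ for a left integral $\varphi$, then \eqref{EqStrong} gives $L_aN_\omega(c)=aS^{-1}(b_1)\varphi(cb_2)$. So $L_aN_\omega$ has finite rank, and we can define a bilinear form on $A\times\cA$ by
\[
\tau(a,\omega)=\Tr(S^2L_aN_\omega).
\]
For every left integral $\varphi$ we then have
\begin{equation}\label{EqTau}
\tau(a,\varphi(\bl b))=\varphi(S^2(a)\eps_s(b)).
\end{equation}

\begin{Lem}\label{LemTau}
We have $\tau(ay,\omega)=\tau(a,y\omega)$, and $\tau$ is left invariant in each variable. For every left integral $\varphi$,
\begin{equation}\label{EqTauProd}
\tau(a,\omega\,\varphi(\bl d))=\varphi(S^2(aE_1))\,\omega(E_2S^{-1}(d)).
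\end{equation}
\end{Lem}

\begin{proof}
By \eqref{EqAct} and \eqref{EqSlide}, $(y\omega)\triangleright c=y(\omega\triangleright c)$, which gives the first claim. Invariance in the first variable is clear from \eqref{EqTau}. For the second, let $\omega=\varphi(\bl b)$. The multiplier $\omega_1\tau(a,\omega_2)$ of $\cA$ is the functional
\[
c\mapsto\tau(a,\omega(\bl c))=\varphi(S^2(a)\eps_s(cb))=\varphi(S^2(a)\eps_s(E_1b))\,\eps(cE_2),
\]
and this belongs to $C\subseteq M(\cA)$.

By \eqref{EqStrong}, $\omega\,\varphi(\bl d)=\omega(S^{-1}(d_1))\varphi(\bl d_2)$. By \eqref{EqTau} and \eqref{EqFour}, the left hand side of \eqref{EqTauProd} is therefore $\omega(S^{-1}(dE_1))\varphi(S^2(a)S(E_2))$. Now use $S^{-1}(E_1)\ot S^{-1}(E_2)=E_2\ot E_1$.
\end{proof}

By Lemma \ref{LemTau} and \eqref{EqCasimir}, the formula
\begin{equation}\label{EqDefInt}
\varphi_\D(a\omega)=\tau(aS(E_1),E_2\omega)
\end{equation}
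defines a functional on $\D$. By \eqref{EqTauProd}, for every left integral $\varphi$,
\begin{equation}\label{EqKey}
\varphi_\D(a\,\omega\,\varphi(\bl d))=\varphi\big(S^2(aE_1S(E'_1))\big)\,\omega(E_2S^{-1}(d)E'_2).
\end{equation}
The right hand side is the value of $(\varphi\circ S^2)\ot\mathrm{ev}_{S^{-1}(d)}$ on $\kappa(a\omega)$.

\begin{Theorem}\label{TheoInt}
Let $A$ be any algebraic quantum groupoid. Then $\varphi_\D$ is a faithful left integral on $\D(A)$, and
\begin{equation}\label{EqKMS}
\varphi_\D(zw)=\varphi_\D(wS_\D^2(z)),\qquad \varphi_\D\circ S_\D^2=\varphi_\D,\qquad z,w\in\D.
\end{equation}
\end{Theorem}

\begin{proof}
We start with invariance. Below, the first leg is covered by an element of $A$ on the left and one of $\cA$ on the right. By \eqref{EqSlide} and \eqref{EqSep},
\[
(\id\ot\varphi_\D)\Delta_\D(a\omega)=a_1\omega_1\,\tau(a_2S(E_1),E_2\omega_2)=a_1E_1S(E_2)\omega_1\,\tau(a_2,\omega_2)=a_1\omega_1\,\tau(a_2,\omega_2).
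\]
Applying \eqref{EqInv} in each variable of $\tau$, this equals $\tau(aS(E_1),E'_2\omega)E_2S(E'_1)$, which lies in $C$.

To prove \eqref{EqKMS}, we make two observations. First, since $S(E_2)\ot S(E_1)=E$,
\[
b_2S(E_1)\ot E_2\,\omega(b_3\bl S^{-1}(b_1))=b_2S(E_1)\ot\omega(b_3\bl S^{-1}(b_1S(E_2)))=T(\omega\ot b).
\]
So the legs of $E$ in \eqref{EqDefInt} can be omitted on tensors $(a\ot1)T(\omega\ot b)(1\ot\chi)$. Second, we have an equality of finite sums
\[
L_{b_2}N_{\omega(b_3\bl S^{-1}(b_1))}=N_{\omega(\bl S^{-1}(b_1))}L_{b_2},
\]
as both sides send $c$ to $b_2c_1\,\omega(b_3c_2S^{-1}(b_1))$.

Let $\omega=\varphi(\bl d)$. The two observations and cyclicity of the trace give
\begin{align*}
\varphi_\D(a\omega b)&=\Tr\big(S^2L_aN_{\omega(\bl S^{-1}(b_1))}L_{b_2}\big)=\tau\big(S^{-2}(b_2)a,\varphi(\bl S^{-1}(b_1)d)\big)\\
&=\varphi\big(b_2S^2(a)\eps_s(S^{-1}(b_1)d)\big)=\varphi\big(E_2bS^2(a)\eps_s(E_1d)\big).
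\end{align*}
In the last step we used $\eps_s(S^{-1}(b))=b_2S^{-1}(b_1)$ and \eqref{EqThree}. By \eqref{EqKMSC}, \eqref{EqSep} and \eqref{EqCounital}, the result equals
\[
\varphi\big(bS^2(aE_2)\eps_s(E_1d)\big)=\varphi\big(bS^2(aS(E_1))\eps_s(E_2d)\big)=\varphi_\D(S^{-2}(b)a\omega).
\]

Next let $\omega$ be arbitrary, and let $\chi\in\cA$ with $\cS^2(\chi)=\varphi(\bl d)$. In the same way,
\[
\varphi_\D(\chi a\omega)=\Tr\big(S^2N_{\chi(\bl S^{-1}(a_1))}L_{a_2}N_\omega\big)=\tau\big(a_2,\omega\,\varphi(\bl S(a_1)d)\big)=\varphi(S^2(a_2E_1))\,\omega(E_2S^{-1}(d)a_1),
\]
by \eqref{EqTauProd}. Apply \eqref{EqInv} to the left invariant functionals $\varphi(S^2(\bl E_1))$. We obtain the right hand side of \eqref{EqKey}, which is $\varphi_\D(a\omega\cS^2(\chi))$.

By linearity, these two computations prove the first identity in \eqref{EqKMS}. The second follows by taking for $w$ a suitable product of local units.

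Finally, suppose that $\varphi_\D(\D z)=0$ or $\varphi_\D(z\D)=0$. By the above, $\varphi_\D(cz\chi)=0$ for all $c\in A$ and $\chi\in\cA$. By \eqref{EqKey}, $\kappa(z)$ is then annihilated by all $\varphi(S^2(c\bl))\ot\mathrm{ev}_d$. These functionals separate the points of $A\ot\cA$. So $\kappa(z)=0$, and hence $z=0$.
\end{proof}

\subsection{Positivity}

In the compact case, the proof of positivity in \cite[Theorem 3.18]{DCK22} combines the modular property with the equality $\varphi=\varphi\circ S$. We follow the same pattern, with Theorem \ref{TheoRight} in place of that equality.

\begin{Theorem}\label{TheoPos}
Let $A$ be any $*$-algebraic quantum groupoid. Then $\varphi_\D$ is positive, so $\D(A)$ is a $*$-algebraic quantum groupoid. In particular, $\D(A)$ has a faithful positive right integral and embeds in its universal C$^*$-envelope.
\end{Theorem}

\begin{proof}
Take $\varphi$ and $\psi$ as in Theorem \ref{TheoRight}, and give $A\ot A$ the inner product
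\[
\langle c\ot d,c'\ot d'\rangle=\psi(c^*c')\varphi(d^*d').
\]
As $\varphi$ is faithful, every element of $\cA$ has the form $\varphi(\bl d)$. So the map
\[
Z:A\ot A\to\D,\qquad Z(c\ot d)=\varphi(\bl d)\,S(c),
\]
is surjective. Write $\omega=\varphi(\bl d)$, so that $\omega^*=\varphi(d^*S(\bl))$. By \eqref{EqKMS}, \eqref{EqKey} and \eqref{EqKMSBase}, in this order,
\begin{align*}
\varphi_\D\big(Z(c\ot d)^*Z(c'\ot d')\big)&=\varphi_\D\big(S^{-1}(c^*c')\,\omega^*\,\varphi(\bl d')\big)\\
&=\psi\big(S^2(E'_1)S(E_1)c^*c'\big)\,\varphi\big(d^*S(E'_2)d'S(E_2)\big)\\
&=\psi\big(c^*c'E'_1S^3(E_1)\big)\,\varphi\big(d^*S(E'_2)d'S(E_2)\big).
\end{align*}
Thus $\varphi_\D(Z(\eta)^*Z(\xi))=\langle\eta,P\xi\rangle$ for all $\eta,\xi\in A\ot A$, where $P=P_1P_2$ and
\[
P_1(c\ot d)=cE_1\ot S(E_2)d,\qquad P_2(c\ot d)=cS^3(E_1)\ot dS(E_2).
\]
By \eqref{EqAct} and \eqref{EqKMSBase}, we have $\varphi(\bl yd)=\omega S(y)$ and $\varphi(\bl dy)=\omega S^2(y)$. Hence \eqref{EqSep} gives
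\begin{align*}
ZP_1(c\ot d)&=\omega\,S^2(E_2)S(E_1)\,S(c)=\omega\,S(c),\\
ZP_2(c\ot d)&=\omega\,S^3(E_2)S^4(E_1)\,S(c)=\omega\,S(c).
\end{align*}
So $ZP=Z$. For $z=Z(\xi)$ we conclude that
\[
\varphi_\D(z^*z)=\varphi_\D(Z(P\xi)^*Z(\xi))=\langle P\xi,P\xi\rangle.
\]
This is strictly positive unless $z=Z(P\xi)$ is zero. The last assertions follow from Theorem \ref{TheoRight} and Corollary \ref{CorBounded}.
\end{proof}

\subsection{The partial case}

\begin{Cor}\label{CorPartial}
The Drinfeld double of any $I$-partial ($*$-)algebraic quantum group is an $I$-partial ($*$-)algebraic quantum group. If $\varphi$ is a faithful left integral, then
\[
\varphi_\D(a\omega)=\varphi(S^2(a))\,\eps(b)\qquad\textrm{for }a\in A\Unit^r\Unit_s\textrm{ and }\omega=\varphi(\bl b)\in\Unit^r\Unit_s\cA.
\]
\end{Cor}

\begin{proof}
The double has the same base algebras and the same $E$. As $S^2$ fixes the base units, \eqref{EqKMS} gives the support condition for $\varphi_\D$, and hence for the right integral $\varphi_\D\circ S_\D$. For the formula, $\omega=\Unit_s\omega$ forces $b=b\Unit^s$. So $\eps_s(b)=\eps(b)\Unit_s$, and \eqref{EqTau} applies.
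\end{proof}

For $A$ of compact type, we recover the double of \cite[Theorems 3.15 and 3.18]{DCK22}. In the $*$-case, (P2) shows that we also recover the integral given there.

\begin{Rem}
In \cite[Remark 2.3]{DCK22} it is asked whether the support condition is automatic. It is not, as the following example in the spirit of \cite{IK10} shows.

Let $H$ be Sweedler's Hopf algebra, with $g^2=1$, $v^2=0$, $gv=-vg$, $\Delta(g)=g\ot g$ and $\Delta(v)=v\ot1+g\ot v$. Put $I=\{1,g\}$, and give $1,g,v,gv$ the bidegrees $(1,1),(g,g),(g,1),(1,g)$. Let $A^{rs}_{tu}$ be a copy of the component of $H$ of bidegree $(rs,tu)$, and let $a^{rs}_{tu}$ be the projection of $a\in H$ to it. The formulas
\begin{gather*}
a^{rs}_{tu}\,b^{ss'}_{uu'}=(ab)^{rs'}_{tu'},\qquad \Delta(a^{rs}_{tu})=\sum_{k,l}(a_1)^{rs}_{kl}\ot(a_2)^{kl}_{tu},\\
\eps(a^{rs}_{tu})=\delta_{rt}\delta_{su}\eps(a),\qquad S(a^{rs}_{tu})=S(a)^{ut}_{sr},
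\end{gather*}
for $a,b$ homogeneous of the indicated bidegrees, define a $16$-dimensional $I$-partial Hopf algebra. The coefficient of $gv$ is a faithful left integral on $H$. Applied in each component, it gives a faithful left integral $\varphi$ on $A$, supported on the $A^{rr}_{tu}$ with $t\neq u$. Every left integral is of the form $\varphi(\bl y)$, so none satisfies the support condition. By Theorem \ref{TheoInt}, the double of $A$ is nevertheless an $I$-partial algebraic quantum group.
\end{Rem}

\section{Measured multiplier Hopf algebroids}

\subsection{Actions of the group of order two}

In a measured multiplier Hopf algebroid \cite[Definition 5.2]{Tim16}, the base algebras $B$ and $C$ need not be separable. Part of the structure is a $C$-bimodule map $\Phi:A\to C$, the partial left integral, together with a functional $\mu_C$ on $C$. The composite $\mu_C\circ\Phi$ is faithful, and in the $*$-case it is positive. These are the only axioms which we will contradict.

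The dual $\cA$ is constructed in \cite{Tim17}, and $B$ and $C$ act on it by \eqref{EqAct}. By \emph{a double} of $A$ we mean a $*$-algebra $\D$ with non-degenerate $*$-homomorphisms from $A$ and $\cA$ to $M(\D)$, agreeing on $B$ and $C$, such that multiplication
\[
A\ot_{B\ot C}\cA\to\D
\]
is bijective. The doubles of \cite{DCK22} and of the previous section have this form, and Schauenburg's double of a Hopf algebroid \cite{Sch00} is built on the same balanced tensor product. We impose no interchange relation and no comultiplication, so the obstruction below does not depend on how these are chosen.

Let $R$ be a commutative $*$-algebra with local units. Let $\Gamma=\{1,g\}$ act on $R$ by $*$-automorphisms, preserving a faithful positive functional $\mu$. Let $A(R)$ be the usual Hopf algebroid of this action. It is the $*$-algebra of functions $\Gamma\to R$, and its base algebras $C=\mbt(R)$ and $B=\mbs(R)$ are given by
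\[
\mbt(b)(\gamma)=b,\qquad \mbs(b)(\gamma)=\gamma(b).
\]
Its balanced tensor square is the algebra of functions $\Gamma^2\to R$, via $(a\ot a')(\gamma,\eta)=a(\gamma)\gamma(a'(\eta))$. The structure maps and partial integrals are
\begin{gather*}
\Delta(a)(\gamma,\eta)=a(\gamma\eta),\qquad \eps(a)=a(1),\qquad S(a)(\gamma)=\gamma(a(\gamma^{-1})),\\
\Phi(a)=\mbt\Big(\sum_\gamma a(\gamma)\Big),\qquad \Psi(a)=\mbs\Big(\sum_\gamma\gamma^{-1}(a(\gamma))\Big).
\end{gather*}
Over either base algebra, $A(R)$ is isomorphic to $R\oplus R$. The maps $\Phi$ and $\Psi$ are invariant and surjective. Composed with $\mu$, both give the faithful positive functional $a\mapsto\sum_\gamma\mu(a(\gamma))$. So $A(R)$ is a measured multiplier Hopf $*$-algebroid, with base weight $\mu$ on both base algebras.

Its dual is $R\rtimes\Gamma$, where $bu_\gamma$ is the functional $a\mapsto\mu(ba(\gamma))$. By \eqref{EqAct}, both $\mbs(b)$ and $\mbt(b)$ act on the dual as left multiplication by $b$. Let $J\subseteq R$ be the ideal generated by the elements $b-g(b)$. The quotient of $A(R)$ by the relations $\mbs(b)=\mbt(b)$ is $R\oplus R/J$. So for any double we have, as left $A(R)$-modules,
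\begin{equation}\label{EqDoubleEx}
\D\cong\bigoplus_{\gamma\in\Gamma}(R\oplus R/J)\,u_\gamma.
\end{equation}
A double exists, namely the crossed product $(R\oplus R/J)\rtimes\Gamma$. Let $\delta\in M(A(R))$ be the characteristic function of $g$. Then $\delta\D$ is the sum of the two copies of $R/J$ in \eqref{EqDoubleEx}.

\subsection{Counterexamples}

\begin{Theorem}\label{TheoCounter}
\begin{enumerate}
\item There is a commutative unital measured Hopf $*$-algebroid, free of rank two over its base $R$, such that any double $\D$ contains an element $z=z^*\neq0$ with $z^2=0$. In particular, $\D$ has no faithful positive functional. Moreover, all left $R$-linear maps $\D\to R$ vanish on one and the same non-zero right ideal.
\item Let $X$ be a second countable, totally disconnected, locally compact Hausdorff space which is not discrete. Let $R$ be the algebra of locally constant, compactly supported functions on $X$. There is a measured multiplier Hopf $*$-algebroid with base $R$ such that, for any double $\D$, each left $R$-linear map $\D\to R$ vanishes on a non-zero right ideal.
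\end{enumerate}
In neither case can a double be a measured multiplier Hopf algebroid over $R$, even if positivity is not required.
\end{Theorem}

\begin{proof}
(1) Let $R=\C[p,q]/(p^2-q^2)$, with $p$ and $q$ self-adjoint, and let $g(p)=-p$ and $g(q)=q$. This is the algebra of polynomial functions on two crossing lines, so
\[
\mu(b)=\int_{-1}^1\big(b(t,t)+b(-t,t)\big)\,dt
\]
is faithful, positive and invariant. We have $J=(p)$ and $R/J=\C[q]/(q^2)$. By \eqref{EqDoubleEx}, the image $z$ of $\mbt(q)\delta$ in $\D$ is non-zero and self-adjoint, and $z^2=0$. By the Cauchy--Schwarz inequality, every positive functional vanishes on $z\D$. Further, $p$ annihilates $\delta\D$ and is not a zero divisor in $R$. So every left $R$-linear map $\D\to R$ vanishes on $\delta\D$.

(2) We first find an involutive homeomorphism $g$ of $X$ with a fixed point $o$ that is a limit of non-fixed points. Suppose that $X$ has a non-empty compact open subset without isolated points. This subset is a Cantor set $K$, so it is homeomorphic to the one-point compactification of $K\times\mathbb{N}\times\{\pm1\}$. Let $g$ change the sign, and let $g$ fix all other points. If there is no such subset, the isolated points are dense. Choose a non-isolated point $o$ and distinct isolated points $o_n\to o$. Let $g$ exchange $o_{2n-1}$ and $o_{2n}$ for each $n$, and fix all other points.

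For a dense sequence $(d_n)$ in $X$, the functional $\mu(b)=\sum_n2^{-n}(b(d_n)+b(gd_n))$ is faithful, positive and invariant. Let $\D$ be a double of $A(R)$, and let $F:\D\to R$ be left $R$-linear. Fix a compact open neighbourhood $U$ of $o$. By \eqref{EqDoubleEx}, the $R$-module $1_U\delta\D$ has two generators, and both are annihilated by $J$. Their images under $F$ therefore vanish at all non-fixed points. Being locally constant, these images vanish on a compact open neighbourhood $V\subseteq U$ of $o$. Hence $F$ vanishes on the right ideal $1_V\delta\D$. This ideal is non-zero, since every element of $J$ vanishes at $o$.

For the last claim, if a partial left integral $\Phi$ vanishes on a non-zero right ideal, then $\mu_C\circ\Phi$ is not faithful.
\end{proof}

\begin{Rem}
Geometrically, $R\oplus R/J$ is the function algebra of the isotropy bundle. In (1) this bundle is not reduced, and in (2) it is not open in the groupoid. Part (2) shows that the discrete object set in Corollary \ref{CorPartial} cannot be replaced by any non-discrete space of the kind considered. We do not determine here which individual measured multiplier Hopf algebroids have a measured double.
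\end{Rem}

\begin{thebibliography}{DCVD10}

\bibitem[DCK22]{DCK22} K. De Commer and J. Konings, \emph{Partial $*$-algebraic quantum groups and Drinfeld doubles of partial compact quantum groups}, arXiv preprint (April 2022).

\bibitem[DCVD10]{DCVD10} K. De Commer and A. Van Daele, \emph{Multiplier Hopf algebras imbedded in locally compact quantum groups}, Rocky Mountain J. Math. \textbf{40} (2010), arXiv:math/0611872.

\bibitem[DeVD04]{DeVD04} L. Delvaux and A. Van Daele, \emph{The Drinfel'd double of multiplier Hopf algebras}, J. Algebra \textbf{272} (2004), 273--291.

\bibitem[DrVD01]{DrVD01} B. Drabant and A. Van Daele, \emph{Pairing and quantum double of multiplier Hopf algebras}, Algebr. Represent. Theory \textbf{4} (2001), 109--132.

\bibitem[IK10]{IK10} M. C. Iovanov and L. Kadison, \emph{When weak Hopf algebras are Frobenius}, Proc. Amer. Math. Soc. \textbf{138} (2010), arXiv:0810.4777.

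\bibitem[Kah21]{Kah21} B.-J. Kahng, \emph{Construction of a C$^*$-algebraic quantum groupoid from a weak multiplier Hopf algebra}, arXiv:2109.08803.

\bibitem[Nen02]{Nen02} A. Nenciu, \emph{The center construction for weak Hopf algebras}, Tsukuba J. Math. \textbf{26} (2002).

\bibitem[NiV02]{NiV02} D. Nikshych and L. Vainerman, \emph{Finite quantum groupoids and their applications}, New directions in Hopf algebras, MSRI Publ. \textbf{43} (2002).

\bibitem[Rad94]{Rad94} D. E. Radford, \emph{The trace function and Hopf algebras}, J. Algebra \textbf{163} (1994).

\bibitem[Sch00]{Sch00} P. Schauenburg, \emph{Duals and doubles of quantum groupoids ($\times_R$-Hopf algebras)}, Contemp. Math. \textbf{267} (2000).

\bibitem[Tim16]{Tim16} T. Timmermann, \emph{Integration on algebraic quantum groupoids}, Internat. J. Math. \textbf{27} (2016), arXiv:1507.00660.

\bibitem[Tim17]{Tim17} T. Timmermann, \emph{On duality of algebraic quantum groupoids}, Adv. Math. \textbf{309} (2017), arXiv:1605.06384.

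\bibitem[VD15]{VD15} A. Van Daele, \emph{Separability idempotents and multiplier algebras}, arXiv:1301.4398.

\bibitem[VDW15]{VDW15} A. Van Daele and S. Wang, \emph{Weak multiplier Hopf algebras I. The main theory}, J. Reine Angew. Math. \textbf{705} (2015).

\bibitem[VDW17]{VDW17} A. Van Daele and S. Wang, \emph{Weak multiplier Hopf algebras III. Integrals and duality}, arXiv:1701.04951.

\bibitem[VDW20]{VDW20} A. Van Daele and S. Wang, \emph{Weak multiplier Hopf algebras II. Source and target algebras}, Symmetry \textbf{12} (2020).

\bibitem[Vec03]{Vec03} P. Vecserny\'es, \emph{Larson--Sweedler theorem and the role of grouplike elements in weak Hopf algebras}, J. Algebra \textbf{270} (2003), arXiv:math/0111045.

\bibitem[ZW]{ZW} N. Zhou and S. Wang, \emph{An algebraic framework for the Drinfeld double based on infinite groupoids}.

\end{thebibliography}

\end{document}
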